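# Necessary and sufficient conditions for wave instability in three-component reaction-diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two exact criteria for the wave instability in three-component reaction-diffusion systems are derived. The first decides whether the uniform state loses stability to waves, before any stationary instability, as the mobility of one species is increased. It rests on a maximum principle for the growth rate, which also shows that stability, once lost, is never recovered. The second involves only the Jacobian matrix: growing waves exist for some diffusion constants if and only if one of four explicit conditions holds. None of the four can be omitted, and no genericity assumptions are needed.

## 1. Introduction

Diffusion can destabilize a uniform chemical state through a stationary mode or through a traveling wave. Both possibilities go back to Turing [1], and the second requires at least three species. It has been studied in chemical models [2] and in connection with experiments on microemulsions [3].

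Hata, Nakao and Mikhailov [4] asked when the wave instability is the first to appear as one diffusion constant is increased, and obtained sufficient conditions. Related conditions were given in Refs. [5–7]. Villar-Sepúlveda and Champneys [8], refining Ref. [7], showed that waves are possible if a two-species subsystem has positive trace and positive determinant. They also gave conditions that exclude waves, but a gap remains between the two results.

Exact answers are known to neighboring questions. Cross [9] characterized the 3×3 matrices that no diffusion constants can destabilize, without separating the two types of instability. Miyazako, Hori and Hara [10] treated systems in which only one species diffuses. Piskovsky [11] found necessary and sufficient conditions for growing waves when all three diffusion constants are prescribed. Such a test concerns one parameter set. It does not tell which instability comes first along a family of diffusion constants, or whether suitable constants exist.

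In this article, we answer both questions. Criterion I replaces the conditions of Ref. [4] by necessary and sufficient ones. Criterion II eliminates the diffusion constants from the problem of Ref. [11] and closes the gap in Ref. [8].

## 2. Critical conditions for the instabilities

We consider the equations

$$\partial_t u_i=F_i(u_1,u_2,u_3)+D_i\nabla^2u_i,\qquad i=1,2,3,$$

in an unbounded medium. The real Jacobian matrix $J$ at a uniform steady state is assumed to be stable. The growth rates at wavenumber $k$ are the eigenvalues of $J-\operatorname{diag}(d)$, where $d=k^2(D_1,D_2,D_3)$. Their largest real part is denoted by $s(d)$. The uniform state is called stable if $s<0$ for all $k$.

Throughout, $(i,j,l)$ is a permutation of $(1,2,3)$. We put

$$a_i=-J_{ii},\qquad c_l=J_{ij}J_{ji},\qquad \tau=-(J_{12}J_{23}J_{31}+J_{13}J_{32}J_{21}),$$

$$y_l=a_i+a_j,\qquad m_l=a_ia_j-c_l,\qquad C=c_1+c_2+c_3 .$$

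The subsystem without species $l$ thus has trace $-y_l$ and determinant $m_l$.

With $x_i=a_i+d_i$ and $Y_l=x_i+x_j$, the characteristic equation is $\lambda^3+\sigma\lambda^2+E\lambda+\Delta=0$, where

$$\sigma=\sum_i x_i,\qquad E=\sum_{i<j}x_ix_j-C,\qquad \Delta=x_1x_2x_3-\sum_i c_ix_i+\tau .$$

The Hurwitz determinant is

$$H=\sigma E-\Delta=Y_1Y_2Y_3-\sum_l c_lY_l-\tau=-\prod_{i<j}(\lambda_i+\lambda_j).\tag{1}$$

Its form in terms of the $Y_l$ is the determinant of a second additive compound matrix, a tool used in this context in Ref. [12].

By the Routh–Hurwitz theorem, $s<0$ if and only if $\sigma,\Delta,H>0$. By continuity, $s\le0$ implies $\sigma,E,\Delta,H\ge0$, and conversely $\sigma>0$, $\Delta\ge0$, $H\ge0$ imply $s\le0$. Values at $d=0$ carry the subscript 0 and are all positive. Hence $\sigma>0$ for every $d\ge0$.

A stationary threshold has $\Delta=0$. A point with $H=0$ and $E>0$ has eigenvalues $\pm\mathrm i\sqrt E$ and will be called a *Hopf point*.

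On the coordinate axis $d=ze_l$, we have

$$E=E_0+y_lz,\qquad \Delta=\Delta_0+m_lz,\qquad H=H_0+b_lz+y_lz^2,\tag{2}$$

where

$$b_l=y_l(y_i+y_j)-c_i-c_j=\sigma_0y_l+E_0-m_l .$$

## 3. Shape of the boundary surface

In this section $J$ is any real matrix and $d$ may have any sign. Let $\Pi$ be a plane parallel to $e_3$ and to a vector $(v_1,v_2,0)$ with $v_1+v_2>0$.

Suppose that a Hopf point $d^*$ is a critical point of $H$ restricted to $\Pi$. Write the points of $\Pi$ as $d^*+(\theta v_1,\theta v_2,\zeta)$. The function $H$ is a polynomial of degree at most two in $\zeta$, and the coefficient of $\zeta^2$ is $Y_3$. If $Y_3<0$ at $d^*$, the Hessian is negative in the direction $e_3$. If $Y_3=0$, then $H$ vanishes on the whole line $d^*+\mathbb Re_3$.

Assume now that $Y_3>0$, and put $N_l=Y_iY_j-c_l$. Then

$$\partial_\zeta H=N_1+N_2,\qquad \partial_\theta H=v_1(N_2+N_3)+v_2(N_1+N_3),\tag{3}$$

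and $N_1+N_2+N_3=\sigma^2+E$. At $d^*$ we therefore have $N_2=-N_1$, $N_3>0$ and

$$(v_1-v_2)N_1=(v_1+v_2)N_3>0.\tag{4}$$

Introduce

$$\ell_1=J_{12}Y_3-J_{13}J_{32},\qquad \ell_2=J_{21}Y_3-J_{23}J_{31},$$

$$Q=N_1-N_2=Y_3(x_1-x_2)+c_2-c_1 .$$

These are real functions of $\theta$ alone, and $\ell_1,\ell_2$ are affine. Since $\ell_1\ell_2=c_3Y_3^2+\tau Y_3+c_1c_2$, expansion gives $Y_3H=N_1N_2-\ell_1\ell_2$. Equivalently,

$$4Y_3H=(N_1+N_2)^2-Q^2-4\ell_1\ell_2 .\tag{5}$$

At $\theta=0$ we have $Q=2N_1$ and $\ell_1\ell_2=-N_1^2<0$. Moreover, $Q''=2(v_1^2-v_2^2)$, so Eq. (4) gives $QQ''>0$. Hence $|Q|''>0$ near $\theta=0$. The function $\sqrt{-\ell_1\ell_2}$ is the geometric mean of two positive affine functions there, so it is concave. Consequently,

$$\varphi(\theta)=|Q|-2\sqrt{-\ell_1\ell_2}$$

satisfies $\varphi(0)=0$ and $\varphi''(0)>0$.

Because $\partial_\zeta(N_1+N_2)=2Y_3>0$, the equation $N_1+N_2=0$ defines a smooth curve $\zeta(\theta)$ through $d^*$. On this curve, Eq. (5) reads $H=-\varphi\psi$ with a smooth positive factor $\psi$. Criticality gives $\varphi'(0)=0$, so the second derivative of $H$ along the curve is $-\varphi''(0)\psi(0)<0$. We have proved the following.

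**Lemma 1.** *If a Hopf point $d^*$ is a critical point of $H$ on $\Pi$, then either the Hessian of $H$ on $\Pi$ is negative in some direction, or $Y_3=0$ and $H=0$ on the whole line $d^*+\mathbb Re_3$.*

Next, let $\Omega\subset\Pi$ be compact and convex, with $s\le0$ on its boundary. Suppose that $s$ has a positive maximum $\gamma$ at an interior point $d^*$. Replace $J$ by $J-\gamma I$. Then $\Delta,H\ge0$ in $\Omega$, both are positive on the boundary, and $s(d^*)=0$.

Since $\Delta$ is affine along the chord through $d^*$ parallel to $e_3$, we have $\Delta(d^*)>0$. Thus $d^*$ is a Hopf point and a local minimum of $H$. By Lemma 1, $H$ vanishes on the chord, including its endpoints. This contradiction proves a maximum principle.

**Lemma 2.** *If $s\le0$ on the boundary of a compact convex subset of $\Pi$, then $s\le0$ throughout that subset.*

## 4. Wave instability under an increasing diffusion constant

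Fix $D_1,D_2\ge0$, not both zero, so that one species may be immobile. We increase $D=D_3$ from a value $D_0>0$ at which the uniform state is stable. Put $\kappa=k^2$ and consider the plane $d=(\kappa D_1,\kappa D_2,z)$. Each value of $D$ corresponds to a ray $z=D\kappa$, $\kappa\ge0$.

### The two thresholds

On this plane, $\Delta=p(\kappa)+zq(\kappa)$, where

$$q=(a_1+\kappa D_1)(a_2+\kappa D_2)-c_3,$$

$$p=a_3q-c_1(a_1+\kappa D_1)-c_2(a_2+\kappa D_2)+\tau .$$

The stationary threshold is therefore

$$D_T=\inf_{\kappa>0,\;q(\kappa)<0}\ \frac{p(\kappa)}{-\kappa q(\kappa)}\ \ge D_0 .\tag{6}$$

We have $\Delta>0$ on the rays with $D_0\le D<D_T$, and $\Delta\ge0$ on the ray $D_T$. Every higher ray contains a point with $\Delta<0$.

The threshold $D_T$ is infinite exactly when $q\ge0$ for all $\kappa\ge0$. Otherwise, if $D_1D_2>0$, the infimum is attained at a root of the quartic $p'\kappa q-p(\kappa q)'$.

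Along a ray, $H$ is the cubic

$$h(\kappa;D)=H_0+h_1\kappa+h_2\kappa^2+h_3\kappa^3 .$$

With $\varepsilon_l=D_i+D_j$, its coefficients are

$$h_1=\sum_l b_lD_l,\qquad h_2=\sum_l y_l\varepsilon_i\varepsilon_j,\qquad h_3=\varepsilon_1\varepsilon_2\varepsilon_3>0 .\tag{7}$$

Let $D_W$ be the infimum of all $D\ge D_0$ for which $h(\kappa;D)\le0$ at some $\kappa>0$. For $D$ in a bounded subinterval of $[D_0,\infty)$, we have $h>0$ at all large $\kappa$, uniformly in $D$. Hence $D_W>D_0$. If $D_W$ is finite, then $h(\cdot\,;D_W)$ is nonnegative on $\kappa\ge0$, with one double root $\kappa_c>0$. Its third root is negative.

The state is stable for $D_0\le D<\min(D_W,D_T)$. As in Ref. [4], *the wave instability comes first* if $D_W<D_T$.

### Stability is not recovered

Suppose that $D_W<D_T$. Then $(\kappa_c,D_W\kappa_c)$ is a Hopf point, and $H\ge0$ in the wedge $D_0\kappa\le z\le D_W\kappa$. In particular, $\partial_zH\le0$ at this point.

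If $\partial_zH$ vanished, the point would be critical, because the derivative along the ray also vanishes. Both alternatives of Lemma 1 are then impossible. A line of zeros of $H$ parallel to the $z$-axis would meet the stable ray $D_0$. The negative directions of the Hessian would form an open double cone, so one of them would point into the wedge. Therefore

$$\partial_zH<0\quad\text{at }(\kappa_c,D_W\kappa_c),\tag{8}$$

and growing waves appear immediately above $D_W$.

Now suppose that $s\le0$ on some ray $D>D_W$. Since $\Delta$ is affine in $z$, we have $\Delta\ge0$ in the wedge between the rays $D_0$ and $D$. In this wedge $H>0$ for all $\kappa\ge\kappa_1$, with $\kappa_1$ large enough. Lemma 2, applied to the triangle cut off by $\kappa\le\kappa_1$, gives $s\le0$ in the whole wedge. This contradicts Eq. (8). Thus,

$$D_W<D_T\ \text{ implies that every ray }D>D_W\text{ contains a point with }s>0.\tag{9}$$

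It also follows that the stable values of $D_3$ form an interval. Indeed, if $D'>D_0$ is stable, then $D_T\ge D'$, and statement (9) forces $D_W>D'$.

### Finite stationary threshold

If $D_W<D_T<\infty$, then $s>0$ somewhere on the ray $D_T$. Since $\Delta\ge0$ on that ray, $H$ must take a negative value on it. Conversely, a negative value of $H$ on the ray $D_T$ persists on slightly lower rays, so $D_W<D_T$.

A cubic with $H_0,h_3>0$ is negative at some $\kappa>0$ exactly when it has three distinct real roots that are not all negative. This means

$$\min(h_1,h_2)<0,\qquad h_1^2h_2^2-4H_0h_2^3-4h_1^3h_3+18H_0h_1h_2h_3-27H_0^2h_3^2>0 .\tag{10}$$

An equivalent test for a single cubic is used in Ref. [11].

### No stationary threshold

Let $D_T=\infty$. If $H(0,z_1)<0$ for some $z_1>0$, then $H(\kappa,z_1)<0$ for small $\kappa>0$, and $D_W$ is finite.

Suppose instead that $H(0,z)\ge0$ for all $z\ge0$. Then $y_3\ge0$ by Eq. (2). Since $q\ge0$, we have $\Delta>0$ throughout the wedge $z\ge D_0\kappa$, $\kappa\ge0$. For large $z$ and all $\kappa\ge0$,

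$$N_1\ge-c_1,\qquad N_2\ge-c_2,\qquad N_3\ge(y_1+z)(y_2+z)-c_3 .$$

By Eq. (3), there is a $z_0$ such that $\partial_\kappa H>0$ for $z\ge z_0$. Hence $H\ge0$ there.

Lemma 2 now applies to the triangle with vertices $(0,0)$, $(0,z_0)$ and $(z_0/D_0,z_0)$. It gives $s\le0$ in the entire wedge, so $D_W=\infty$ by statement (9). Thus $D_W$ is finite exactly when the polynomial $H(0,z)$ of Eq. (2) is negative for some $z>0$.

These results are collected as follows.

**Criterion I.** *Let $D_1,D_2\ge0$ be fixed and not both zero. The values $D_3>0$ at which the uniform state is stable form an interval. As $D_3$ is increased from a stable value, the wave instability comes first if and only if one of the following holds:*

*(a) $q(\kappa)\ge0$ for all $\kappa\ge0$, and*

$$y_3<0\qquad\text{or}\qquad y_3\ge0,\quad b_3<-2\sqrt{y_3H_0}\,;$$

*(b) $q(\kappa)<0$ for some $\kappa>0$, and the inequalities (10) hold at the single value $D_3=D_T$ given by Eq. (6).*

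*In both cases the threshold is crossed transversally, at a unique finite nonzero wavenumber, and the state is unstable for all larger $D_3$.*

The criteria for increasing $D_1$ or $D_2$ follow by permuting the indices.

For mobile species, Ref. [4] requires $y_3<0$, $c_1+c_2<0$, and $q\ne0$ for all $\kappa>0$. These requirements lie within the first alternative of (a). Given a stable starting value, the inequality $c_1+c_2<0$ is superfluous, and neither of the other two requirements is necessary.

## 5. Conditions on the Jacobian matrix alone

We say that $J$ *admits growing waves* if, for some positive diffusion constants and some $k$, there is a nonreal growth rate with positive real part. This is the Turing–Hopf instability of Ref. [11].

Let $\mathcal W$ be the set of $d\ge0$ with such a growth rate. It is relatively open, so $J$ admits growing waves exactly when $\mathcal W$ is nonempty. We use two implications:

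$$E\ge0,\ H<0\quad\Longrightarrow\quad d\in\mathcal W\quad\Longrightarrow\quad\Delta>0,\ H<0 .\tag{11}$$

For the first, $H<0$ gives $s>0$, while $\Delta>\sigma E\ge0$ excludes nonnegative real roots. For the second, $\sigma>0$ makes the third eigenvalue negative, and Eq. (1) applies.

Subtracting $\min_i d_i$ from every component of $d$ moves all eigenvalues to the right. Therefore, if $\mathcal W$ is nonempty, it meets a face $d_j=0$ of the octant $d\ge0$.

### One diffusing species

Consider the axis $d=ze_l$. If $y_l\ge0$, then $E>0$ on it. By Eqs. (2) and (11), the axis meets $\mathcal W$ exactly when

$$y_l\ge0,\qquad b_l<-2\sqrt{y_lH_0}.\tag{W1}$$

Apart from boundary cases, this is condition (II-A) of Ref. [10].

If $y_l<0$, then $E$ vanishes at $z_*=-E_0/y_l$, where $H=-\Delta$. This point lies in $\mathcal W$ if $\Delta(z_*)>0$, that is, if

$$y_l<0,\qquad m_lE_0>y_l\Delta_0 .\tag{W2}$$

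Conversely, let $z_1e_l\in\mathcal W$ with $y_l<0$. If $z_*\le z_1$, then $\Delta(z_*)>0$ because $\Delta$ is affine. If $z_*>z_1$, then $H(z_*)<0$ because $H$ is concave. Either way (W2) holds.

Thus, *the $l$-th axis meets $\mathcal W$ if and only if (W1) or (W2) holds.*

### Two diffusing species

On the face $d_j=0$, we use the coordinates $Y_l=y_l+d_i$ and $Y_i=y_i+d_l$. Define

$$\alpha=a_j^2+c_i,\qquad \beta=a_j^2+c_l,$$

$$K=a_j^2+C=y_iy_l-E_0,\qquad T=2a_j(a_j^2+c_i+c_l)+\tau .\tag{12}$$

Direct substitution gives

$$E=Y_iY_l-K,\qquad L:=a_jE-\Delta=\alpha Y_l+\beta Y_i-T .$$

On the curve $E=0$ we have $H=-\Delta=L$.

Suppose that $y_l<0$ and $K<0$. For each $u\in[y_l,0)$, the point $Y_l=u$, $Y_i=K/u$ belongs to the face, since $K/u\ge K/y_l>y_i$. At this point $E=0$ and

$$L=G(u)/u,\qquad G(u)=\alpha u^2-Tu+\beta K .$$

The point therefore lies in $\mathcal W$ if $G(u)>0$.

The endpoint values are $G(y_l)=m_lE_0-y_l\Delta_0$ and $G(0)=\beta K$. A quadratic is positive somewhere on an interval exactly when it is positive at an endpoint or has a positive interior maximum. Hence $G$ is positive somewhere on $[y_l,0)$ if and only if (W2) or one of the following holds:

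$$y_l<0,\qquad \beta<0,\tag{W3}$$

$$y_l<0,\qquad K<0,\qquad 0<T<2\alpha y_l,\qquad T^2>4\alpha\beta K .\tag{W4}$$

Condition (W3) is also sufficient when $K\ge0$. In that case $y_iy_l>0$, so $y_i<0$ and $a_j=y_i+y_l-\sigma_0<0$. Then $m_l=a_jy_l-\beta>0$, and (W2) holds.

Each of (W1)–(W4) thus implies that $\mathcal W$ is nonempty.

### Necessity

Assume that all four conditions fail for every permutation, and fix a face $d_j=0$. We show in three steps that it does not meet $\mathcal W$.

*Step 1: on the face, $E=0$ implies $\Delta\le0$.* We must prove that $L\ge0$ on the curve $Y_iY_l=K$.

If $K<0$, one of the two coordinates is negative. We may label it $Y_l$, and the claim follows from $G\le0$.

If $K\ge0$, then $y_iy_l=K+E_0>0$. When $y_i$ and $y_l$ are both positive, the curve misses the face. When both are negative, the failure of (W3) gives $\alpha,\beta\ge0$. The failure of (W2) gives $L\ge0$ at the two axis points

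$$(Y_i,Y_l)=(K/y_l,\,y_l)\qquad\text{and}\qquad(Y_i,Y_l)=(y_i,\,K/y_i).$$

The part of the curve with both coordinates negative, if present, joins these points. Along it $L=\alpha Y_l+\beta K/Y_l-T$ is concave in $Y_l$, so $L\ge0$. Every other point of the curve is coordinatewise at least as large as one of the two axis points. Since $\alpha,\beta\ge0$, we have $L\ge0$ there too.

*Step 2: on the face, $\Delta>0$ implies $E>0$.* By Step 1, only $E(d)<0<\Delta(d)$ needs to be excluded. In that situation, $E(\rho d)$ vanishes at some $\rho\in(0,1)$, where $\Delta(\rho d)\le0$.

The polynomial $\Delta(\rho d)$ has degree at most two in $\rho$ and is positive at $\rho=0$ and $\rho=1$. Its leading coefficient $a_jd_id_l$ must therefore be positive, and it stays positive for $\rho\ge1$. But $d_id_l>0$ makes $E(\rho d)\to+\infty$, so $E$ has another zero with $\rho>1$. This contradicts Step 1.

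*Step 3: the face does not meet $\mathcal W$.* Suppose that it does. At a point of $\mathcal W$ on the face, write the eigenvalues as $\lambda=\gamma+\mathrm i\omega$, $\bar\lambda$ and $-(\sigma+2\gamma)$, with $\gamma>0$.

For a unit eigenvector $w$, we have $\lambda=w^*Jw-w^*\operatorname{diag}(d)w$. The subtracted term is nonnegative and $\gamma>0$, so $|\lambda|\le\|J\|$. By Eq. (11) and Step 2,

$$E=|\lambda|^2-2\gamma(\sigma+2\gamma)>0,\qquad\text{and hence}\qquad \gamma<\frac{\|J\|^2}{2\sigma}.$$

A sequence maximizing $\gamma$ over these points is therefore bounded. At a limit point $d^*$ we have $E\ge0$ and, by Eq. (1), $H<0$. Thus $d^*\in\mathcal W$, and the maximum $\gamma^*$ is attained there. Since $\mathcal W$ does not meet the axes, $d^*$ is interior to the face.

Replace $J$ by $J-\gamma^*I$. Then $d^*$ is a Hopf point and a local minimum of $H$ on the face. Apply Lemma 1, with $l$ in place of 3 and with the plane spanned by $e_i$ and $e_l$. For the shifted matrix, it gives $Y_l=H=0$ on the line $d^*+\mathbb Re_l$.

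Since $\partial E/\partial d_l=Y_l$, the shifted $E$ is constant on this line. The original matrix therefore keeps the eigenvalues $\gamma^*\pm\mathrm i\omega$ along the line, up to the point where it meets the $i$-th axis. That axis then meets $\mathcal W$, which is a contradiction.

We have obtained the second result.

**Criterion II.** *A stable real $3\times3$ Jacobian matrix admits growing waves if and only if at least one of (W1), (W2), (W3), (W4) holds for some permutation $(i,j,l)$.*

The sufficient condition of Ref. [8, Proposition 3] is $y_l<0<m_l$, a special case of (W2).

The two criteria can be combined. Condition (W1) implies $m_l>0$, by the second expression for $b_l$. Hence, if (W1) holds, or if $y_l<0$ and $y_l^2\le4m_l$, then $q\ge0$ for the choice $D_i=D_j$. Equal diffusion constants give a stable starting point, so Criterion I(a) applies as $D_l$ is increased.

It follows that, *unless some two-species subsystem has positive trace and distinct real eigenvalues, $J$ admits growing waves if and only if the wave instability can be made to come first.*

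## 6. Examples

Let $-J$ be one of the matrices

$$A_1=\begin{pmatrix}1&1&12\\-12&1&7\\1&0&1\end{pmatrix},\qquad
A_2=\begin{pmatrix}0&1&-7\\1&-1&15\\1&0&3\end{pmatrix},$$

$$A_3=\begin{pmatrix}-4&10&19\\-1&3&5\\-2&5&9\end{pmatrix},\qquad
A_4=\begin{pmatrix}0&1&-10\\1&-2&24\\1&0&3\end{pmatrix}.$$

The quantities entering the criteria are listed below. The last column refers to $(i,j,l)=(2,1,3)$.

| $-J$ | $(\sigma_0,E_0,\Delta_0,H_0)$ | $(y_1,y_2,y_3)$ | $(b_1,b_2,b_3)$ | $m_3$ | $(\alpha,\beta,K,T)$ |
|---|---|---|---|---|---|
| $A_1$ | $(3,3,8,1)$ | $(2,2,2)$ | $(8,20,-4)$ | $13$ | not needed |
| $A_2$ | $(2,3,5,1)$ | $(2,3,-1)$ | $(10,2,2)$ | $-1$ | $(-7,1,-6,15)$ |
| $A_3$ | $(8,2,1,15)$ | $(12,5,-1)$ | $(96,40,-4)$ | $-2$ | $(-22,6,-7,61)$ |
| $A_4$ | $(1,3,1,2)$ | $(1,3,-2)$ | $(10,-4,2)$ | $-1$ | $(-10,1,-9,24)$ |

For $(i,j,l)=(1,2,3)$, the pairs $(\alpha,\beta)$ in the last three rows are $(1,2)$, $(34,-1)$ and $(4,5)$. Comparison with the conditions shows that $A_n$ satisfies (W$n$) and none of the other three. No condition can therefore be omitted. None of these matrices satisfies the sufficient condition of Ref. [8].

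**A wave instability that needs two diffusing species.** For $A_4$, no species diffusing alone produces growing waves. Nevertheless, the wave instability can come first. Take $D_1=0.1$ and $D_2=1$. At $D_3=1$,

$$\Delta=1+8.4\kappa+0.1\kappa^2+0.1\kappa^3,\qquad H=2-\kappa+3.41\kappa^2+2.42\kappa^3,$$

and both are positive for $\kappa\ge0$. At $D_3=8$,

$$\Delta=1+\kappa\,(1.4-1.3\kappa+0.8\kappa^2)>0,$$

whereas $H=-12$ at $\kappa=1$. Thus $1<D_W<8\le D_T$. Here $q(0)<0$, so this is case (b) of Criterion I, outside the conditions of Ref. [4].

**Growing waves that never come first.** For $A_3$, suppose first that $D_3\le10(D_1+D_2)$. Then Eq. (7) gives

$$h_1=96D_1+40D_2-4D_3\ge0,\qquad h_2\ge\varepsilon_2(12\varepsilon_3-\varepsilon_1)\ge0,$$

so $H>0$ for all $k$. If instead $D_3>10(D_1+D_2)$, choose $k$ such that $d_3=2$. Then $d_1+d_2<0.2$ and

$$\Delta=-3+8d_1-6d_2+11d_1d_2<0 .$$

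Growing waves exist by (W3), but they are always accompanied by a stationary instability. The two criteria therefore answer different questions.

## 7. Summary

Necessary and sufficient conditions have been derived for the wave instability to come first as one diffusion constant is increased. When there is no stationary threshold, they reduce to explicit inequalities. When there is one, a single test at that threshold suffices, because lost stability cannot be recovered. We have also characterized, by four explicit conditions, all stable three-component Jacobian matrices that admit growing waves.

The analysis is linear and assumes diagonal diffusion. One question is not answered in closed form: whether *some* choice of diffusion constants makes the wave come first, when a subsystem has positive trace and distinct real eigenvalues. In that case, Criterion I decides the matter separately for each ratio of the two fixed diffusion constants.
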